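# Arbitrary attractors in untrained critically balanced neuronal networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Which patterns of collective activity can a neuronal circuit produce without training? In a random network poised between excitation-dominant and inhibition-dominant states, amplified microscopic fluctuations drive the population activity. Hayakawa and Fukai developed a mean-field theory for such networks and argued that stable fixed points and coherent oscillations occur with nonzero probability. We prove that the repertoire is much larger. Given any smooth flow on a compact manifold, the network has an attracting invariant manifold carrying a slowed, $C^1$-accurate copy of that flow, with a probability that stays bounded away from zero as the network grows. This holds for all positive values of the two coupling parameters and for every sub-Gaussian weight distribution. It yields stable oscillations of any prescribed waveform, any number of coexisting attractors, and hyperbolic low-dimensional chaos. The proof rests on a mean-field limit theorem that controls the recurrent feedback and its derivative over unlimited times, in the range of large mean activity. We also show that, as the balanced excitation and inhibition become strong, the probability of a stable saturated fixed point tends to one half.

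## I. Introduction

The population activity of cortical circuits ranges from steady states, through regular rhythms, to irregular patterns of low dimension. Individual neurons are often locked to these patterns. A basic question is how much of this variety requires learned connectivity, and how much is already present in a random circuit.

Statistical physics approaches this question through mean-field theory (MFT). In the classical theories of random networks [1] and of inhibition-dominated balanced networks [2], the population statistics become deterministic as the number of neurons grows. Almost all configurations of the weights then behave alike.

Hayakawa and Fukai [3] showed that critically balanced networks are an exception. The mean excitation and inhibition cancel, while the fluctuations of their difference remain of order one. These authors derived a stochastic MFT by path integrals, and their simulations revealed fixed points and limit cycles that depend on the configuration. A linear analysis within the MFT, applied in the oscillatory case to orbits taken from simulations, indicated stability with nonzero probability. Later work has extended this kind of theory [4–6].

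Two issues remain. First, an attractor is a property of a finite network over infinite time, whereas an MFT takes the size to infinity first. Stability within the MFT therefore does not establish an attractor of the network. Second, it is not known which attractors are possible.

In this study we settle both issues in the range of large mean activity. We view the network as a scalar feedback loop whose feedback is a random functional of the history of the mean activity. We prove that this functional converges, together with its derivative, to a Gaussian functional (Theorem 1), and that the limit can approximate an arbitrary feedback law (Theorem 2). Our main result follows: every finite-dimensional flow appears on an attracting manifold of the finite network with nonvanishing probability (Theorem 3). We then examine how the probabilities depend on the coupling strength (Theorem 4).

## II. Model

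We study the untuned model of Ref. [3], without external input. It has $N$ excitatory and $N$ inhibitory neurons, obeying

$$\dot h_i=-h_i+\sum_{j=1}^{2N}J_{ij}\phi(h_j),\qquad J_{ij}=\frac{\sigma_0\mathcal J_{ij}\pm g_0}{\sqrt N},\qquad \phi=\tanh. \tag{1}$$

The sign is positive when neuron $j$ is excitatory, and $\sigma_0,g_0>0$. The $\mathcal J_{ij}$ are i.i.d. with a fixed sub-Gaussian law of zero mean and unit variance. Dale's law holds whenever $|\mathcal J_{ij}|\le g_0/\sigma_0$.

Put $n=2N$, $g=\sqrt2\sigma_0$, $b=\sqrt2g_0$ and $W=g\mathcal J/\sqrt n$. Let $v_j=\pm1/\sqrt n$ with the same signs, and let $\mathbf 1$ be the vector of ones. As in Ref. [3], we split $h=m\mathbf 1+x$, where

$$\dot m=-m+b\,v\cdot\phi(m\mathbf 1+x),\qquad \dot x=-x+W\phi(m\mathbf 1+x). \tag{2}$$

Every solution of Eq. (2) gives a solution of Eq. (1). We write

$$(Kf)(t)=\int_{-\infty}^te^{-(t-r)}f(r)\,dr .$$

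An orbit of Eq. (1) that is bounded on the whole time axis has exactly one bounded splitting, given by $m=K[b\,v\cdot\phi(h)]$. We call $m$ the mean activity.

## III. Mean-field theory

### A. The network as a feedback loop

Regard $m$ as a prescribed input to the second of Eqs. (2). A large input saturates most neurons and suppresses chaos. Precisely, Appendix A provides a constant $M_0$, depending only on $\sigma_0$ and the weight law, and an event $\mathcal G$ of probability tending to one, with the following property. On $\mathcal G$, every bounded continuous history $m:(-\infty,0]\to[M_0,\infty)$ produces a unique bounded response. Let $x[m]$ be its value at time zero, and put

$$y[m]=\phi(m(0)\mathbf 1+x[m]),\qquad Z_N[m]=v\cdot y[m].$$

Outside $\mathcal G$ we set these quantities to zero. With $m_t(s)=m(t+s)$, closing the loop gives the exact scalar equation

$$\dot m(t)=-m(t)+bZ_N[m_t]. \tag{3}$$

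To discuss stability, we need a topology that controls derivatives. Let $|u|_\gamma=\sup_{s\le0}e^{\gamma s}|u(s)|$. For $M\ge M_0$ and $L>0$, define the histories and their perturbations by

$$\mathcal H=\{m\in C^1:\ M\le m\le M+L,\ |\dot m|\le1,\ \mathrm{Lip}(\dot m)\le1\},$$

$$\mathcal U=\{u\text{ locally Lipschitz}:\ \|u\|_{\mathcal U}\le1\},\qquad \|u\|_{\mathcal U}=\max(|u|_{1/4},|\dot u|_{1/4}).$$

We use the metric $|\cdot|_{1/8}$ on $\mathcal H$ and $|\cdot|_{1/2}$ on $\mathcal U$. Both sets are convex and compact.

Let $\mathfrak B$ be the space of functionals $V$ on $\mathcal H$ that have a derivative $V'[m]u$, linear in $u$ and continuous on $\mathcal H\times\mathcal U$, with

$$V[m]-V[\tilde m]=\int_0^1V'[\tilde m+\theta(m-\tilde m)](m-\tilde m)\,d\theta .$$

The functional $V$ determines $V'$, first at histories satisfying the constraints with a margin and for smooth compactly supported $u$, and then everywhere by continuity. With the norm $\|V\|=\sup_{\mathcal H}|V|+\sup_{\mathcal H\times\mathcal U}|V'|$, $\mathfrak B$ is a separable Banach space, closed under composition with smooth functions. The filter acts boundedly on it by $(KV)[m]=\int_{-\infty}^0e^rV[m_r]\,dr$.

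### B. Limit of the feedback functional

Consider the self-consistent equations

$$\widetilde C(m,\tilde m)=\mathbb E\,\phi(m(0)+\zeta[m])\,\phi(\tilde m(0)+\zeta[\tilde m]),$$

$$\mathbb E\,\zeta[m]\zeta[\tilde m]=g^2\int_{-\infty}^0\!\int_{-\infty}^0e^{r+r'}\widetilde C(m_r,\tilde m_{r'})\,dr\,dr', \tag{4}$$

where $\zeta$ is a centered Gaussian process indexed by $\mathcal H$. Put $\overline\phi[m]=\mathbb E\,\phi(m(0)+\zeta[m])$. Restricted to the shifts of a single history, these are the equations of Ref. [3].

**Theorem 1.** *For sufficiently large $M_0$, Eqs. (4) have a unique continuous positive semidefinite solution bounded by one, and $\overline\phi\in\mathfrak B$. As $N\to\infty$, $Z_N$ converges in law in $\mathfrak B$ to a centered Gaussian functional $Z$ with covariance*

$$\widetilde C(m,\tilde m)-\overline\phi[m]\,\overline\phi[\tilde m].$$

*Moreover, $\sup_{\mathcal H}|\mathbf 1\cdot x[m]|/n\to0$ in probability.*

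The proof is in Appendices A–C. The convergence is uniform over histories, so it applies at all times along any orbit whose histories stay in $\mathcal H$. The main difficulty is the derivative. The vector $v$ sums $n$ linear responses with weights $n^{-1/2}$, and we must show that these responses never concentrate on a few neurons.

### C. Which feedback laws are possible

Define $\ell_0[m]=m(0)$ and $\ell_k=K^k\ell_0$.

**Theorem 2.** *The support of $Z$ in $\mathfrak B$ is a linear space that contains $P(\ell_0,\dots,\ell_{d-1})$ for every $d$ and every smooth function $P$.*

*Proof.* The support of a centered Gaussian measure is the closed subspace annihilated by the continuous linear forms of zero variance [7]. Denote the support of $Z$ by $\mathcal V$.

Let $z_0$ be an independent standard Gaussian variable. We can realize $\zeta$ in $\mathfrak B$ as $gK(Z+z_0\overline\phi)$. Its support $\mathcal L$ is a linear space containing $K\mathcal V$ and $K\overline\phi$.

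The random element $Y=\phi(\ell_0+\zeta)$ has mean $\overline\phi$ and the same covariance as $Z$. A continuous linear form $\nu$ that annihilates $\mathcal V$ is therefore almost surely constant on $Y$. By continuity,

$$\nu\big(\phi(\ell_0+G)\big)=\nu(\overline\phi)\qquad\text{for all }G\in\mathcal L.$$

Take $G=\lambda K\overline\phi$. Since $\overline\phi$ is bounded below by a positive constant, $\phi(\ell_0+G)\to\pm1$ in $\mathfrak B$ as $\lambda\to\pm\infty$. Hence $\nu(1)=\nu(\overline\phi)=0$. It follows that $\mathcal V$ contains the constants and every $\phi(\ell_0+G)$ with $G\in\mathcal L$. Because $K1=1$, the constants also belong to $\mathcal L$.

Differentiating with respect to an added constant $a$ gives $\phi'(\ell_0+G+a)\in\mathcal V$. We also have

$$\int\phi'(\ell_0+G+a)e^{-i\omega a}\,da=\frac{\pi\omega}{\sinh(\pi\omega/2)}\,e^{i\omega(\ell_0+G)}.$$

The prefactor never vanishes. Thus the complexification of $\mathcal V$ contains $e^{i(\omega\ell_0+G)}$ for all $G\in\mathcal L$ and $\omega\ne0$, and by continuity for $\omega=0$.

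By Fourier inversion, $\mathcal V$ contains every smooth function of $\ell_0$ and finitely many elements of $\mathcal L$. In particular, it contains $\ell_0$ and $\mathcal L$. Since $K\mathcal V\subset\mathcal L$, induction gives $\ell_k\in\mathcal L$ for all $k\ge1$. ∎

## IV. Results

### A. Arbitrary attractors

We call a compact invariant $C^1$ manifold *normally attracting* if there are rates $0\le\alpha'<\alpha$ with two properties, uniformly over its orbits. Tangent solutions of the variational equation grow at most like $e^{\alpha'|t|}$ in both time directions. Every solution of unit initial norm differs from a tangent solution by $O(e^{-\alpha t})$ for $t\ge0$.

Such a manifold attracts a neighborhood exponentially. Under a $C^1$-small change of the vector field, it persists as a $C^1$-close normally attracting manifold [8,9].

**Theorem 3.** *Fix $\sigma_0>0$ and the weight law. Let $\mathcal M$ be a compact smooth manifold without boundary, $X$ a smooth vector field and $\Theta$ a smooth function on $\mathcal M$, and $\delta>0$. There are constants $m_*$ and $\varepsilon>0$ such that, for every $g_0>0$, the following holds with a probability whose lower limit as $N\to\infty$ is positive.*

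*There exist a $C^1$ embedding $\Psi:\mathcal M\to\mathbb R^{2N}$ and a vector field $X_N$ with $\|X_N-X\|_{C^1}<\delta$ such that:*

1. *$h(t)=\Psi(p(\varepsilon t))$ solves Eq. (1) whenever $\dot p=X_N(p)$;*
2. *$\Psi(\mathcal M)$ is normally attracting for Eq. (1);*
3. *the population average satisfies $|n^{-1}\sum_i\Psi_i(p)-m_*-\Theta(p)|<\delta$ on $\mathcal M$.*

*Proof.* We first encode the flow in a scalar equation. After an arbitrarily $C^1$-small change of $(X,\Theta)$, Appendix D provides a dimension $d$, a function $f\in C_c^\infty(\mathbb R^d)$ and an embedding $\iota:\mathcal M\to\mathbb R^d$ with first coordinate $\Theta$. The embedding carries $X$ to the restriction of

$$F(z)=(z_2,\dots,z_d,f(z))$$

to a normally attracting manifold $\mathcal N=\iota(\mathcal M)$.

We next choose a feedback law that implements this equation. Take $M=M_0$, $L=2\max|\Theta|+4$ and $m_*=M+L/2$. Define $z$ through the invertible affine change of variables

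$$\ell_k=m_*+\sum_{j=0}^{d-1-k}\binom{d-1-k}{j}\varepsilon^jz_{j+1},\qquad 0\le k<d. \tag{5}$$

Along a history, $\ell_k=(1+\partial_t)\ell_{k+1}$, and therefore $z_{j+1}=\varepsilon^{-j}\partial_t^j(\ell_{d-1}-m_*)$. Put

$$V=m_*+\sum_{j=0}^{d-1}\binom dj\varepsilon^jz_{j+1}+\varepsilon^df(z),\qquad R=bZ_N-V .$$

Equation (3) reads $(1+\partial_t)^d\ell_{d-1}=bZ_N[m_t]$. With $e_d$ the last basis vector, this is

$$\dot z=\varepsilon F(z)+\varepsilon^{1-d}R[m_t]\,e_d. \tag{6}$$

Appendix E provides $\varepsilon,\eta>0$, independent of $N$ and $g_0$, such that $\mathcal G$ and $\|R\|<\eta$ together imply statements 1 and 2. They also imply statement 3 for $m$, with tolerance $\delta/2$. The last assertion of Theorem 1 lets us replace $m$ by the population average.

Finally, $V$ is a smooth function of $\ell_0,\dots,\ell_{d-1}$. Theorems 1 and 2 give

$$\liminf_{N\to\infty}\mathbb P(\|R\|<\eta)\ge\mathbb P(\|bZ-V\|<\eta)>0. \qquad\blacksquare \tag{7}$$

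### B. Fixed points, oscillations and low-dimensional chaos

Each of the following occurs with nonvanishing probability, for every $\sigma_0,g_0>0$.

- **Oscillations of prescribed waveform.** Let $\mathcal M$ be a circle, $X$ a uniform rotation and $\Theta$ the waveform. The network has an exponentially stable limit cycle whose population average approximates $m_*+\Theta$. All neurons are phase-locked to it.
- **Multistability.** Let $\mathcal M$ consist of $k$ points or $k$ circles. The network has at least $k$ stable fixed points or stable limit cycles.
- **Hyperbolic chaos.** Let $X$ generate the geodesic flow of a compact hyperbolic surface. This Anosov flow is structurally stable [10]. The network therefore has a three-dimensional transitive hyperbolic attractor of positive topological entropy, with exactly one positive Lyapunov exponent.

More generally, every structurally stable flow is reproduced up to orbit equivalence. For $g_0=0$, the classical MFT places the transition to chaos at $\sigma_0=1/\sqrt2$ [1]. At critical balance, strange attractors occur arbitrarily far below this value, and stable cycles occur arbitrarily far above it.

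### C. Dependence on the strength of excitation and inhibition

For weak coupling, the probability in Eq. (7) is at least $c\,e^{-C/g_0^2}$ for $g_0\le1$, with constants that depend on the target. To see this, choose $H$ in the Cameron–Martin space of $Z$ with $\|H-V\|<\eta/2$. This is possible because that space is dense in the support. The Cameron–Martin formula, applied to a symmetric ball [7], gives

$$\mathbb P(\|bZ-V\|<\eta)\ge e^{-\|H\|_{\rm CM}^2/(2b^2)}\,\mathbb P\big(\|Z\|<\eta/(2b)\big).$$

The order of the exponent is sharp for attractors with histories in $\mathcal H$, which include those constructed above. On such an attractor $M\le m\le b\|Z_N\|$. By Theorem 1 and Fernique's theorem [7], this has limiting probability at most $C'e^{-c'/g_0^2}$.

For strong coupling, coherent states are common.

**Theorem 4.** *Let $a_b$ solve $a_be^{2a_b}=b$. Let $E_L$ be the event that Eq. (1) has a linearly stable fixed point with $|m-a_b|\le L/2$. Let $\Xi$ be a centered Gaussian variable of variance $e^{16\sigma_0^2}-e^{8\sigma_0^2}$. Then, for every $L>0$,*

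$$\lim_{g_0\to\infty}\limsup_{N\to\infty}\Big|\mathbb P(E_L)-\mathbb P\big(e^{-L}<-2\Xi<e^{L}\big)\Big|=0 .$$

The proof is in Appendix F. The limiting probability tends to $1/2$ as $L\to\infty$, whatever the value of $\sigma_0$.

### D. Remarks on the finely tuned model

The finely tuned model of Ref. [3] replaces $W$ by $W(I-\Pi)$, where $\Pi$ is the orthogonal projection onto vectors that are constant within each population. With probability tending to one, and after enlarging $M_0$, this model has no bounded complete orbit with $m\ge M_0$ at all times.

Indeed, in the notation of Appendix A, $\|\Pi B\|\le\sqrt{2\beta}$ for every thin $B$. After decreasing $\beta$, the proof that the driven response is unique applies unchanged. This response is $x=0$, because $(I-\Pi)\mathbf 1=0$. Since $v\cdot\mathbf 1=0$, we get $\dot m=-m$, whose only bounded complete solution is zero. The attractors above thus depend on the untuned row sums.

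## V. Discussion

We have proved that one ensemble of untrained networks contains, with nonvanishing probability, an accurate attracting copy of any given flow. In particular, the stable fixed points and limit cycles predicted in Ref. [3] have rigorous counterparts in arbitrarily large finite networks.

### A. Closely related results

The model, the splitting in Eq. (2) and the mean-field covariance are due to Hayakawa and Fukai [3]. The dependence on the configuration is already visible in the outlier eigenvalues of the weight matrix [11,12]. García del Molino et al. [13] described fixed points and oscillations by approximate reduced equations. Landau and Sompolinsky studied coherent chaos in this setting [4] and generalized the low-rank structure [5]. Sherf et al. [6] recently derived the law of collective histories for networks with convergent or divergent motifs.

Rigorous mean-field limits with non-Gaussian weights, such as Refs. [14,15], concern finite time intervals and do not include the amplified mean coupling. To our knowledge, no earlier work proves the existence of nontrivial attractors with nonvanishing probability in the present model, or shows that their dynamics can be arbitrary.

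### B. Reservoir computing and random fields

Feedback from a *trained* read-out can make a fixed network generate prescribed dynamics [16]. Maass, Joshi and Sontag [17] proved a universality theorem through scalar equations of higher order, an idea that we use in Eq. (6). Hart, Hook and Dawes [18] studied attracting copies of structurally stable systems in trained reservoirs. Here the read-out is the fixed vector of excitatory and inhibitory signs, and nothing is trained.

Combining full Gaussian support with a robust construction is the barrier method of Nazarov and Sodin [19]. Enciso, Peralta-Salas and Romaniega [20] applied it to the dynamics of random Beltrami fields. In our problem the Gaussian field is not given in advance, so it must be derived from the network in a topology strong enough to preserve attractors.

### C. Limitations and future extensions

Our attractors lie at large mean activity, and the target flow is slowed by a constant factor. The constants are not optimized, and the probability of a complicated target may be very small. We do not estimate basins of attraction.

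The attractors simulated in Ref. [3] may lie below $M_0$, and our theorems do not cover high-dimensional chaotic states or external inputs. Extending Theorem 1 to all histories that suppress microscopic chaos is the natural next step.

## Appendix A: Contraction at large mean activity

Vector norms are Euclidean, and $P_S$ is the projection onto the coordinates in $S$. In Appendices A–C, constants $C$ may depend on $\sigma_0$, the weight law and $L$, but not on $N$ or $M\ge M_0$.

**A good event.** Call a diagonal matrix $A$ *thin* if its entries lie in $[0,1]$ and $\operatorname{tr}A^2\le\beta n$. There is a constant $\Lambda$ such that, for every $\kappa>0$ and sufficiently small $\beta>0$, the event

$$\mathcal G=\{\|W\|\le\Lambda,\ \ \|AWB\|\le\kappa\text{ for all thin }A,B\}$$

has probability tending to one.

To prove this, recall that a fixed $k\times k$ submatrix of $\mathcal J$ has norm at most $C(\sqrt k+t)$ with probability at least $1-2e^{-t^2}$ [21, Theorem 4.4.5]. The case $k=n$ gives $\Lambda$. Take $k=\lceil\alpha n\rceil$ and $t^2=3k\log(en/k)$. A union bound shows that all $k\times k$ submatrices of $W$ have norm at most $C\sqrt{\alpha\log(e/\alpha)}$.

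If $\beta=\alpha\tau^2$, a thin matrix has at most $\alpha n$ entries exceeding $\tau$. Separating these entries gives

$$\|AWB\|\le C\sqrt{\alpha\log(e/\alpha)}+2\tau\Lambda,$$

which is small for small $\alpha$ and $\tau$. We fix $\kappa\le1/16$ in Appendix B.

**Contraction.** Work on $\mathcal G$. The ball $\|x\|\le\Lambda\sqrt n$ is forward invariant and contains every solution bounded on $(-\infty,0]$. In this ball, at most $4\Lambda^2n/M_0^2$ coordinates lie below $-M_0/2$. For $m\ge M_0$, the matrix $D=\operatorname{diag}\phi'(m\mathbf 1+x)$ therefore satisfies

$$\operatorname{tr}D\le n\big(4\Lambda^2/M_0^2+4e^{-M_0}\big)\le\beta n/2$$

once $M_0$ is large. The same holds for secant slopes between two such states, by averaging along the segment.

Thus $D^{1/2}$ is thin, and a product of $k$ factors $WD(t_j)$ has norm at most $\Lambda\kappa^{k-1}$. Summing the Dyson series, the propagator of $\dot\xi=-\xi+WD(t)\xi$ obeys

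$$\|U(t+\tau,t)\|\le e^{-\tau}(1+\Lambda\tau e^{\kappa\tau})\le(1+3\Lambda)e^{-3\tau/4}. \tag{A1}$$

Applied to differences of solutions, this shows that solutions started at time $-T$ converge, as $T\to\infty$, to a unique bounded response.

**Reduced networks.** For a set $S$ of $k$ neurons, put $W^S=P_{S^c}W$. Replace the outputs in $S$ by a prescribed function $f$, supported on $S$, with $|f_j|\le1$:

$$\dot x=-x+W^Sy,\qquad y=P_{S^c}\phi(m\mathbf 1+x)+f .$$

This system does not involve the rows of $W$ in $S$. The preceding bounds hold for it whenever $W^S$ satisfies the inequalities defining $\mathcal G$. That event contains $\mathcal G$ and is independent of those rows.

The variable $x-W^SKf$ solves an equation in which $f$ appears only through $a=Kf$. Equation (A1) then gives, for $t\le0$ and $0\le\gamma\le1/2$,

$$\|x(t)-\tilde x(t)\|\le Ce^{-\gamma t}\big(\sqrt n\,|m-\tilde m|_\gamma+|a-\tilde a|_\gamma\big). \tag{A2}$$

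A superscript $S$ denotes the case $f=0$. The choice $f=P_S\phi(h)$ reproduces the full network on $S^c$. Taking $\gamma=0$, we obtain at all times

$$\|P_{S^c}x-x^S\|+\|y-y^S\|\le C\sqrt k . \tag{A3}$$

**Linear responses.** The response to a perturbation $u$ of the history solves

$$\dot\xi=-\xi+W\delta y,\qquad \delta y=Dw,\qquad w=u\mathbf 1+\xi .$$

By Eq. (A1), it has a unique solution with $\|w(t)\|\le C\sqrt n\,e^{-\gamma t}|u|_\gamma$, for $0\le\gamma\le1/2$.

For two histories and the same $u$, the difference $\xi-\tilde\xi$ solves the homogeneous equation forced by $W(D-\tilde D)\tilde w$. Equation (A2) and $\|\tilde w\|_\infty\le\|\tilde w\|$ bound this forcing by $Cne^{-3t/8}|m-\tilde m|_{1/8}$. Hence, on $\mathcal H\times\mathcal U$,

$$\|\xi-\tilde\xi\|+\|\delta y-\delta\tilde y\|\le Ce^{-t/2}\big(n|m-\tilde m|_{1/8}+\sqrt n\,|u-\tilde u|_{1/2}\big). \tag{A4}$$

The same argument with secant slopes shows that the coordinates of $x[m]$ and $y[m]$ belong to $\mathfrak B$, with derivatives $\xi(0)$ and $\delta y(0)$. All these bounds also hold for the reduced networks, with $D^S=P_{S^c}\operatorname{diag}\phi'(m\mathbf 1+x^S)$.

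## Appendix B: Delocalization of linear responses

We need to replace the factor $n$ in Eq. (A4) by $\sqrt n$. We use the cavity idea [22], removing blocks of neurons.

Two standard tools are needed. The first concerns the logarithms of covering numbers at scale $\epsilon$. They are at most $C\epsilon^{-1/2}$ for $\mathcal H$, and at most $C/\epsilon$ for $\mathcal U$ or for a class of uniformly bounded, uniformly Lipschitz functions in $|\cdot|_{1/8}$. These bounds follow by summing the Kolmogorov–Tikhomirov estimates [23] over unit time intervals.

The second is Dudley's inequality [21, Section 8.1]. Suppose that a process has sub-Gaussian increments for a metric of diameter $\varrho$ and log-covering number $H(\epsilon)$. With probability at least $1-2e^{-t^2}$, its oscillation is at most

$$C\Big(\int_0^\varrho\sqrt{H(\epsilon)}\,d\epsilon+t\varrho\Big).$$

The same integral over small scales controls its modulus of continuity.

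For real $k>0$, define

$$\|w\|_{(k)}^2=\max\Big\{\sum_jp_jw_j^2:\ 0\le p_j\le1,\ \sum_jp_j\le k\Big\},\qquad T(k)=\sup_{\mathcal H\times\mathcal U}\|w(0)\|_{(k)} .$$

For integer $k$, this is the norm of the $k$ largest entries. We have $T(ck)\le\sqrt c\,T(k)$ for $c\ge1$. By shifting time, any diagonal $\Delta$ with entries in $[-1,1]$ satisfies

$$\|\Delta w(t)\|\le e^{-t/4}\,T(\operatorname{tr}\Delta^2). \tag{B1}$$

**Lemma B.** *With probability tending to one, $T(k)\le C(nk)^{1/4}$ for all $k>0$. Consequently, at time zero and on all of $\mathcal H\times\mathcal U$,*

$$\|\xi-\tilde\xi\|+\|\delta y-\delta\tilde y\|\le C\sqrt n\,\big(|m-\tilde m|_{1/8}^{1/2}+|u-\tilde u|_{1/2}\big). \tag{B2}$$

*Proof.* Take a set $S$ of size $k$ with $n^{1/4}\le k\le\beta n$. Then

$$P_S\xi(0)=P_SW(K\delta y^S)(0)+\int_{-\infty}^0e^rP_SW(\delta y-\delta y^S)(r)\,dr . \tag{B3}$$

*The first term.* Condition on the rows outside $S$, and project onto a fixed unit vector of $\mathbb R^S$. The result is a process on $\mathcal H\times\mathcal U$ that vanishes at $u=0$. Its increments are sub-Gaussian for the metric $\|K\delta y^S-K\delta\tilde y^S\|/\sqrt n$.

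This metric has bounded diameter. By Eq. (A4), its log-covering number is at most $C(\sqrt n/\epsilon)^{1/2}+C/\epsilon$. Dudley's integral is therefore at most $Cn^{1/8}\le C\sqrt k$.

Take $t^2=4k\log(en/k)$. A union bound over $k$, over the at most $(en/k)^k$ sets $S$, and over a $1/2$-net of at most $5^k$ unit vectors has total failure probability tending to zero. Outside that event, the first term is at most $C\sqrt{k\log(en/k)}$, uniformly in $S$, $m$ and $u$.

*The second term.* Since $|\phi''|\le2\phi'$, we have

$$|\phi'(a)-\phi'(\tilde a)|\le\max\{\phi'(a),\phi'(\tilde a)\}\min\{1,2|a-\tilde a|\}.$$

We can thus write $D-D^S=B\Delta$. Here $B=\max(D,D^S)$ is thin, $\Delta$ has entries in $[-1,1]$, and $\operatorname{tr}\Delta^2\le Ck$ by Eq. (A3). With $\xi^\circ=P_{S^c}\xi-\xi^S$,

$$\delta y-\delta y^S=B\Delta w+D^S\xi^\circ,\qquad \dot\xi^\circ=-\xi^\circ+W^SD^S\xi^\circ+W^SB\Delta w .$$

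Equations (B1) and (A1) give $\|\Delta w(r)\|+\|\xi^\circ(r)\|\le Ce^{-r/4}T(k)$. The matrices $P_S$, $B$ and $D^S$ are all thin. The second term of Eq. (B3) is therefore at most $C_*\kappa T(k)$, where $C_*$ depends only on $\Lambda$.

*Conclusion.* Fix $\kappa\le\min\{1/16,1/(2C_*)\}$. Maximizing over $S$, $m$ and $u$ gives

$$T(k)\le C\sqrt{k\log(en/k)}+T(k)/2 .$$

This proves the claim for $n^{1/4}\le k\le\beta n/2$, rounding $k$ up when necessary. For larger $k$, use $T(k)\le C\sqrt n$. For $k<n^{1/4}$,

$$T(k)\le\sqrt k\,T(n^{1/4})\le C\sqrt k\,n^{1/8}\sqrt{\log n}\le C(nk)^{1/4}.$$

Finally, Eq. (A2) gives $\operatorname{tr}(D-\tilde D)^2\le Cne^{-t/4}|m-\tilde m|_{1/8}^2$. By Eq. (B1),

$$\|(D-\tilde D)\tilde w\|\le C\sqrt n\,e^{-5t/16}|m-\tilde m|_{1/8}^{1/2}.$$

Using this bound in the derivation of Eq. (A4) proves Eq. (B2). ∎

## Appendix C: Proof of Theorem 1

**Uniqueness of the covariance.** Consider $\mathbb E\,\phi(a+\zeta)\phi(\tilde a+\tilde\zeta)$ for $a,\tilde a\ge M_0$ and a centered Gaussian pair with variances at most $g^2$. Its derivatives with respect to the three covariance entries are $\mathbb E\,\phi'\phi'$, $\frac12\mathbb E\,\phi''\phi$ and $\frac12\mathbb E\,\phi\phi''$. Each is bounded in absolute value by

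$$\theta_0=\sup_{a\ge M_0,\ \sigma\le g}\mathbb E\,\phi'(a+\sigma z_0).$$

Enlarge $M_0$ so that $3g^2\theta_0\le1/2$. Equations (4) then define a contraction in the supremum norm on continuous positive semidefinite kernels bounded by one. They have a unique solution.

**Gaussianity across neurons.** Define the empirical kernels

$$\widetilde C_N(m,\tilde m)=\frac{y[m]\cdot y[\tilde m]}n,\qquad Q_N(m,\tilde m)=g^2\,\frac{Ky[m]\cdot Ky[\tilde m]}n .$$

Fix finitely many histories and a function $\psi$ of the corresponding values of $x_i$, bounded together with three derivatives. We claim that

$$\frac1n\sum_i\psi(x_i)-\mathbb E_{Q_N}\psi\to0\quad\text{in }L^2, \tag{C1}$$

uniformly in the histories. Here $\mathbb E_Q$ is the centered Gaussian expectation with covariance $Q$. All quantities in Eq. (C1) are bounded, so the complement of $\mathcal G$ is negligible.

Take $S=\{1,2\}$, and let $W_i$ be the $i$th row. For $i\in S$,

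$$x_i=W_i\cdot Ky^S+W_i\cdot K(y-y^S).$$

To bound the last term, replace the actual outputs on $S$ by an arbitrary $f$. By Eq. (A2), the resulting vector $Ky$ is a $C$-Lipschitz function of $a=Kf$ in $|\cdot|_{1/8}$. The components of $a$ are bounded by one and are $2$-Lipschitz. Conditionally on the other rows, Dudley's inequality bounds the expected supremum of the last term over all such $a$ by $C/\sqrt n$.

The first terms, for $i=1,2$, are conditionally independent. Each is a sum of independent variables with coefficients at most $g/\sqrt n$. By Eq. (A3), its covariance is within $C/\sqrt n$ of $Q_N$. Lindeberg's replacement argument now gives

$$\mathbb E\big[(\psi(x_1)-\mathbb E_{Q_N}\psi)(\psi(x_2)-\mathbb E_{Q_N}\psi)\big]\to0 .$$

Exchangeability of the neurons under the law of $W$ proves Eq. (C1).

Apply Eq. (C1) to a product of two outputs, and put $\Delta_N=\sup_{m,\tilde m}\mathbb E|\widetilde C_N-\widetilde C|$. The contraction estimate gives $\Delta_N\le\Delta_N/2+o(1)$. Hence $\widetilde C_N\to\widetilde C$ in probability, and the empirical laws of $x_i$ converge to the laws of $\zeta$.

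In particular, $\mathbf 1\cdot y/n\to\overline\phi$ and $\mathbf 1\cdot x/n\to0$ at each history. The second limit uses $\|x\|\le\Lambda\sqrt n$ for uniform integrability. Equations (A2) and (B2) make these functionals and their derivatives equicontinuous. By the Arzelà–Ascoli theorem, both limits hold in $\mathfrak B$, in probability.

**The feedback functional.** The law of $W$ is invariant under a simultaneous permutation of rows and columns. We may therefore replace $v$ by a uniformly permuted copy, independent of $W$, without changing the law of $Z_N$.

Given $W$, the combinatorial central limit theorem [24] applies to any fixed linear combination of the values $v\cdot y[m]$, since the outputs are bounded. The limiting variance is the limiting empirical variance of that combination. This gives the stated finite-dimensional laws.

For tightness, generate $v$ by pairing the neurons at random and giving each pair opposite signs, independently across pairs. Conditionally on the pairing, $v\cdot q$ is sub-Gaussian with variance parameter at most $2\|q\|^2/n$ for any fixed vector $q$.

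By Eqs. (A2) and (B2), $Z_N$ and $Z_N'$ thus have sub-Gaussian increments for the metric

$$C\big(|m-\tilde m|_{1/8}^{1/2}+|u-\tilde u|_{1/2}\big).$$

Its log-covering number is at most $C/\epsilon$, so Dudley's integral converges. This proves tightness in $\mathfrak B$. Evaluations separate the points of $\mathfrak B$, so the finite-dimensional laws determine the limit. ∎

## Appendix D: Encoding a flow in a scalar equation

Put $d=2\dim\mathcal M+1$. Takens' theorem [25, Theorem 3] states that, for a generic smooth pair $(X,\Theta)$, the map

$$\iota=(\Theta,X\Theta,\dots,X^{d-1}\Theta)$$

is an embedding. Perturb the pair accordingly, and choose $f_0\in C_c^\infty(\mathbb R^d)$ with $f_0\circ\iota=X^d\Theta$. Then $\iota$ carries $X$ to $F_0=(z_2,\dots,z_d,f_0)$ on $\mathcal N$.

We make $\mathcal N$ attracting by a Gramian feedback, a standard device in control theory [26]. Vectors normal to $\mathcal N$ remain normal under the adjoint equation $\dot\psi=-(\nabla F_0)^T\psi$. For $\theta>\sup\|\nabla F_0\|$, define a quadratic form on them by

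$$\Gamma_z(\psi,\psi)=\int_0^\infty e^{-2\theta t}\psi_d(t)^2\,dt,$$

where $\psi(t)$ solves the adjoint equation along the orbit of $z$.

This form is continuous in $z$. It is positive definite because $\dot\psi_j=-\psi_{j-1}-(\partial_jf_0)\psi_d$ for $j\ge2$, so $\psi_d\equiv0$ forces all components to vanish. Along the adjoint flow, $\dot\Gamma=2\theta\Gamma-\psi_d^2$.

Let $k(z)$ be the normal vector defined by $\Gamma_z(k,\psi)=-\psi_d$ for all normal $\psi$. Adding $e_dk^T$ to $\nabla F_0$ adds $-\psi_dk$ to the adjoint equation. We then have

$$\dot\Gamma=2\theta\Gamma+\psi_d^2\ge2\theta\Gamma .$$

Replace $k$ by a smooth normal field so close to it that $\dot\Gamma\ge2(\theta-1)\Gamma$. Using a tubular neighborhood, choose $f_1\in C_c^\infty$ that vanishes on $\mathcal N$ and has gradient $k$ there. Put $f=f_0+f_1$.

The flow on $\mathcal N$ is unchanged. By duality, perturbations modulo the tangent space decay at rate $\theta-1$. Choose this rate larger than the tangential growth rates in both time directions. Integrating the forced tangential equation from $+\infty$ then shows that each solution approaches a tangent solution at rate $\theta-1$. Thus $\mathcal N$ is normally attracting. ∎

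## Appendix E: Persistence in the finite network

We work on $\mathcal G$ and assume $\|R\|<\eta$. Constants $C$ may now depend on the target and on $\varepsilon$, but not on $N$, $g_0$ or $\eta$. Constants $C_N$ may also depend on the network. The first step follows the slow-manifold construction for delay equations [27].

**An exact reduced equation.** Write Eq. (5) for $k=0$ as $m=m_*+c\cdot z$. On bounded sets, $c\cdot z=z_1+O(\varepsilon)$. Choose a smooth cutoff $0\le\chi\le1$ that equals one near $\mathcal N$ and has compact support in $\{|z_1|<L/2-1\}$. Put $\mu(z)=m_*+\chi(z)\,c\cdot z$.

For $0<\delta_1\le\varepsilon$, let $\mathcal R$ be the set of $C^1$ functions $\rho:\mathbb R^d\to\mathbb R$ with

$$|\rho|\le\delta_1,\qquad |\nabla\rho|\le\delta_1,\qquad \mathrm{Lip}(\nabla\rho)\le B .$$

It is complete in the supremum norm. Let $\Phi_s$ be the flow of $\varepsilon F+\rho e_d$, and define the history $\mathfrak m_\rho(z)(s)=\mu(\Phi_sz)$.

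Fix $\varepsilon$ so small that $\varepsilon(\sup\|\nabla F\|+1)\le1/20$, that $|c\cdot z-z_1|<\delta/8$ on the support of $\chi$, and that all these histories lie in $\mathcal H$. The last requirement can be met because $\nabla\mu$ has compact support. The first two time derivatives of the histories are therefore $O(\varepsilon)$ and $O(\varepsilon^2)$.

The first variation of the flow grows at rate at most $1/20$, and differences of first variations grow at rate at most $1/10$. Gronwall's inequality gives

$$\|\mathfrak m_\rho(z)-\mathfrak m_{\tilde\rho}(\tilde z)\|_{\mathcal U}\le C\big(|z-\tilde z|+\|\rho-\tilde\rho\|_\infty\big),$$

$$\|\nabla\mathfrak m_\rho(z)-\nabla\mathfrak m_\rho(\tilde z)\|_{\mathcal U}\le C(1+B)|z-\tilde z| .$$

The first bound also holds in $|\cdot|_{1/8}$.

Define $(\mathcal T\rho)(z)=\varepsilon^{1-d}R[\mathfrak m_\rho(z)]$. By Eq. (A4), $R'$ is Lipschitz in the history with a constant $C_N$. The chain rule gives

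$$\|\mathcal T\rho\|_{C^1}\le C\eta,\qquad \mathrm{Lip}(\nabla\mathcal T\rho)\le C_N+C\eta(1+B),$$

$$\|\mathcal T\rho-\mathcal T\tilde\rho\|_\infty\le C\eta\|\rho-\tilde\rho\|_\infty .$$

Choose $\eta$ small, independently of the network, and then $B$ large. The map $\mathcal T$ is a contraction of $\mathcal R$. Let $\rho$ be its fixed point.

**The invariant manifold.** Take $\delta_1$ small enough for the persistence theorem [8,9]. Then $\varepsilon F+\rho e_d$ has a normally attracting manifold $\widetilde{\mathcal N}$, which is a $C^1$-small graph over $\mathcal N$ inside the region $\chi=1$. Its normal rate satisfies $\alpha\le1/20$.

Projecting its vector field by the smooth tubular projection, and dividing by $\varepsilon$, gives a $C^1$ field $X_N$ on $\mathcal M$. For small $\delta_1$, it is within $\delta$ of $X$, and $|m-m_*-\Theta|<\delta/2$.

Every orbit $z(t)$ on $\widetilde{\mathcal N}$ stays in the region $\chi=1$ for all time, so it solves Eq. (6). It is bounded, so the variables in Eq. (5) equal $K^km$. Thus $m$ solves Eq. (3), and

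$$h(t)=m(t)\mathbf 1+x[m_t]$$

solves Eq. (1). This defines the $C^1$ map $\Psi$.

The value $h(0)$ determines the complete orbit $h$, then $m=K[b\,v\cdot\phi(h)]$, and then $z$. Hence $\Psi$ is injective. The same argument applies to tangent solutions, which grow more slowly than $e^{|t|}$. Hence $\Psi$ is an embedding.

**Attraction in all $2N$ dimensions.** Let $\delta h$ solve the variational equation of Eq. (1) along such an orbit, with $\|\delta h(0)\|\le1$. Split it as in Eq. (2), with $\delta m(0)=0$. Set $\delta m=0$ for $t<0$, and define $\delta z$ from the variables $K^k\delta m$ by the linear part of Eq. (5). For $t\ge0$,

$$\delta h(t)=\delta m(t)\mathbf 1+x'[m_t]\delta m_t+U(t,0)\delta h(0). \tag{E1}$$

On the whole time axis, we therefore have $\delta\dot z=\mathcal A_t\delta z+q(t)$, where

$$\mathcal A_t\omega=\varepsilon\nabla F(z(t))\,\omega(t)+\varepsilon^{1-d}\big(R'[m_t](c\cdot\omega)_t\big)e_d .$$

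The forcing vanishes for $t<0$, and $|q(t)|\le C_Ne^{-3t/4}$ by Eq. (A1). After decreasing $\eta$, we have $|\mathcal A_t\omega|\le\|\omega_t\|_{\mathcal U}/10$.

Consider locally Lipschitz functions with the norm $\sup_{t\in\mathbb R}e^{t/4}\max(|\omega|,|\dot\omega|)$. The map

$$\omega\mapsto-\int_t^\infty(\mathcal A_r\omega+q(r))\,dr$$

is a contraction in this norm, with constant $2/5$. Its fixed point $\omega_*$ has norm at most $C_N$. The difference $\omega=\delta z-\omega_*$ solves $\dot\omega=\mathcal A_t\omega$, with $\|\omega_0\|_{\mathcal U}<\infty$.

A solution of this kind is determined by $\omega(0)$. On the negative half-line, this follows from the same contraction estimate with the integral taken from zero. On the positive half-line, it follows by iterating the bound on $\mathcal A_t$ over unit intervals.

Differentiating $\rho=\mathcal T\rho$ shows that every solution of the variational equation of the reduced field is a solution of this kind. Consequently $\omega(t)=\nabla\Phi_t\,\omega(0)$.

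Since $\widetilde{\mathcal N}$ is normally attracting, $\omega$ differs from a tangent solution $\omega_\parallel$ by $O(e^{-\alpha t})$. Since $\alpha<1/4$,

$$\|(\delta z-\omega_\parallel)_t\|_{\mathcal U}\le C_Ne^{-\alpha t}\qquad(t\ge0).$$

Equation (E1) now shows that $\delta h$ differs by at most $C_Ne^{-\alpha t}$ from the tangent solution of the network corresponding to $\omega_\parallel$. The tangential rates are those of $\widetilde{\mathcal N}$. Thus $\Psi(\mathcal M)$ is normally attracting. ∎

## Appendix F: Proof of Theorem 4

Take $M=a_b-L/2$ and put $\tau=e^{-2a_b}$, so that $b\tau=a_b$. We identify $a\in[M,M+L]$ with a constant history. Constants below do not depend on $b$, and $\|\cdot\|_2$ is the root mean square over the limiting Gaussian fields.

**Asymptotics of the feedback.** The response bounds of Appendix A pass to the limit and give $\|\zeta'[a]u\|_2\le C|u|_{1/2}$. For $Y=\phi(\ell_0+\zeta)$,

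$$Y'[a]u=\phi'(a+\zeta[a])\,\big(u(0)+\zeta'[a]u\big).$$

Since $\phi'(h)\le4e^{-2h}$ and $\operatorname{Var}\zeta[a]\le g^2$, Hölder's inequality gives $\|Y'[a]u\|_2\le C\tau|u|_{1/2}$. Equations (4) then give $\|\zeta'[a]u\|_2\le C\tau|u|_{1/2}$. In particular, $\|\zeta[a]-\zeta[a_b]\|_2\le C\tau$.

For all real $h$, we have

$$|\phi(h)-1+2e^{-2h}|\le2e^{-4h},\qquad |\phi'(h)-4e^{-2h}|\le8e^{-4h}.$$

Therefore, in root mean square,

$$Y[a]=1-2e^{-2a}e^{-2\zeta[a_b]}+O(\tau^2),$$

$$Y'[a]u=4e^{-2a}e^{-2\zeta[a_b]}u(0)+O(\tau^2|u|_{1/2}).$$

Put $\Xi_b=Z'[a_b]1/(4\tau)$. Recall that $Z$ and $Y$ have the same covariance. Since $\operatorname{Var}\zeta[a_b]\to g^2$, the variance of $\Xi_b$ tends to $e^{8g^2}-e^{4g^2}$, which is that of $\Xi$.

The remainders

$$Z[a]+2e^{-2a}\Xi_b,\qquad Z'[a]u-4e^{-2a}\Xi_b\,u(0)$$

have standard deviations at most $C\tau^2$ and $C\tau^2|u|_{1/2}$, respectively. By Eqs. (A2) and (B2), their increments in $a$ have standard deviation at most $C|a-\tilde a|^{1/2}$. Dudley's inequality bounds their expected suprema by

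$$C\int_0^{C\tau^2}\sqrt{\tau^2/\epsilon+\log(1/\epsilon)}\,d\epsilon\le C\tau^2\sqrt{a_b}.$$

After multiplication by $b$, this tends to zero.

Let $\Xi_N=Z_N'[a_b]1/(4\tau)$. By Theorem 1, as $N\to\infty$ and then $b\to\infty$, $\Xi_N$ converges in law to $\Xi$, and

$$bZ_N[a]=-2a_be^{-2(a-a_b)}\Xi_N+o(1),$$

$$bZ_N'[a]u=4a_be^{-2(a-a_b)}\Xi_Nu(0)+o(1)\|u\|_{\mathcal U}. \tag{F1}$$

The errors are uniform in $a$ and $u$, in probability.

**Existence.** On $\mathcal G$, fixed points in the window correspond exactly to roots of $a=bZ_N[a]$. Dividing by $a_b$, this equation becomes

$$1+o(1)=-2\Xi_Ne^{-2(a-a_b)}.$$

Up to an event of vanishing probability, it has a root exactly when $e^{-L}<-2\Xi_N<e^L$. Existence follows from the intermediate value theorem.

**Stability.** Suppose that the Jacobian at such a fixed point has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$ and eigenvector $w$. Put $u_0=b\,v\cdot Dw/(1+\lambda)$. Then $(w-u_0\mathbf 1)e^{\lambda t}$ is the linear response of $x$ to $u_0e^{\lambda t}$. Uniqueness of that response implies $u_0\ne0$, and

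$$1+\lambda=bZ_N'[a](e^{\lambda\,\cdot}).$$

The real and imaginary parts of $e^{\lambda s}$ have $\mathcal U$-norm at most $1+|\lambda|$. Since $\Xi_N<0$, Eq. (F1) gives

$$1+\lambda+\gamma=o(1)(1+|\lambda|)$$

with some $\gamma>0$. The left-hand side has modulus at least $(1+|\lambda|)/\sqrt2$, a contradiction. With probability tending to one, every fixed point in the window is therefore linearly stable. ∎
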